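\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{{\mathbf E}}
\newcommand{\p}[1]{{\mathbf P}\left(#1\right)}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sedge}{\sigma_{\mathrm{edge}}}
\newcommand{\spair}{\sigma_{\mathrm{pair}}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The stretch of a union of random spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ``splicer'' is a sparse substitute for a graph, formed by superimposing a few independent uniform spanning trees. Splicers were introduced for routing, and their cuts have been studied in detail, but a network used for routing should also have short paths. In 2009, Goyal, Rademacher and Vempala asked how much splicers stretch distances in arbitrary graphs and in graphs of bounded degree. We answer both questions up to constant factors. In every $n$-vertex graph, the union of $k\ge2$ trees stretches an average edge by $O(1+\log n/\log k)$ in expectation. This is optimal, and it holds for arbitrary conductances and edge lengths. For a random pair of vertices and fixed $k\ge2$, the largest possible expected stretch has order $n^{2/3}$ in simple graphs and order $\sqrt{n/\log n}$ in graphs of bounded degree. We also show that the mean square distance between two vertices of a splicer is at most six times their commute time in the original graph.
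\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spanning tree is the cheapest way to keep a network connected, and the price of this economy is that neighbouring vertices may end up far apart. The factor by which a distance grows is called its \emph{stretch}. Alon, Karp, Peleg and West \cite{AKPW} conjectured that every $n$-vertex graph has a spanning tree in which the average edge has stretch $O(\log n)$. After a long sequence of improvements, including \cite{EEST,AN}, this was recently proved by Hajiaghayi \cite{Haj}. The trees in these works are carefully built from the metric of the graph. A uniformly random spanning tree, which can be read off from a random walk, does far worse: in the complete graph its average stretch has order $\sqrt n$.

Goyal, Rademacher and Vempala \cite{GRV} (see also \cite{FGRV}) proposed using a union of $k$ independent uniform spanning trees, which they called a random \emph{$k$-splicer}. They proved that in graphs of bounded degree, two trees preserve every cut up to a factor $O(\log n)$. They also observed that in the complete graph a second tree brings the expected stretch of a random pair down to $O(\log n)$, and that similar bounds hold in Erd\H{o}s--R\'enyi graphs. In their closing discussion they left open the stretch of splicers in arbitrary graphs and in graphs of bounded degree.

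Later work has concentrated on cuts, spectra and transience. Suitably reweighted, a union of $O(\log^2 n)$ random trees approximates all cuts \cite{FHHP} and indeed the Laplacian \cite{KS} of any graph. In fact $O(\log n)$ trees suffice \cite{KKS}, and this many can be necessary \cite{FHHP}. Archer, Nachmias, Shalev and Tang \cite{ANST} showed that the union of two uniform spanning forests of $\mathbb Z^d$ is connected and transient for $d\ge3$. By tree embeddings \cite{FRT}, a cut approximation yields a bound on the average stretch of the edges at the cost of a factor $\log n$. This gives $O(\log^2 n)$ for two trees when degrees are bounded, and $O(\log n)$ for general graphs once $k$ has order $\log n$. We know of no earlier polylogarithmic bound for a fixed number of trees in general graphs, and of no sharp bounds for pairs of vertices. In this paper we determine the worst-case stretch of splicers in both of the settings considered by Goyal, Rademacher and Vempala (Theorem~\ref{thm:main}, below).

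By a \emph{network} we mean a finite connected graph $G=(V,E)$ on $n\ge2$ vertices, with parallel edges allowed but no loops, together with conductances $c_e>0$. When none are specified, all conductances equal one. A \emph{random spanning tree} of $G$ takes the value $T$ with probability proportional to $\prod_{e\in T}c_e$. The random $k$-splicer is
\[
H=T_1\cup\dots\cup T_k,
\]
where $T_1,\dots,T_k$ are independent random spanning trees. Given lengths $\ell_e>0$, write $d^\ell_H(u,v)$ for the length of a shortest path from $u$ to $v$ in $H$, and for an edge $e=xy$ of $G$ write $d^\ell_H(e)=d^\ell_H(x,y)$. We use the same notation for other subgraphs, and omit $\ell$ when all lengths equal one. There are three natural ways to summarize the stretch of $H$:
\[
\sedge=\frac1{|E|}\sum_{e\in E}\e\, d_H(e),\qquad
\spair=\binom n2^{-1}\sum_{\{u,v\}}\frac{\e\, d_H(u,v)}{d_G(u,v)},\qquad
\smax=\max_{u\ne v}\frac{\e\, d_H(u,v)}{d_G(u,v)}.
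\]
The first is the usual measure for low-stretch trees, and the second is the expected stretch of a random pair. Our main result determines all three.

\begin{thm}\label{thm:main}
Fix $k\ge2$ and $D\ge3$. For all sufficiently large $n$, the maxima of $\sedge$, $\spair$ and $\smax$ over connected simple graphs on $n$ vertices have the following orders, up to factors depending only on $k$ and $D$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & \sedge & \spair & \smax\\ \hline
\text{all graphs} & \log n & n^{2/3} & n^{2/3}\\
\text{maximum degree at most } D & \log n & \sqrt{n/\log n} & \sqrt n
\end{array}
\]
\end{thm}

The upper bounds come from two more general statements. In the first, the lengths are unrelated to the conductances, so the trees are sampled with no knowledge of the metric which they approximate.

\begin{thm}\label{thm:edge}
For every network, every choice of positive lengths and every $k\ge2$,
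\[
\e\sum_{e\in E}c_e\,d_H^\ell(e)\le1600\left(1+\frac{\log n}{\log k}\right)\sum_{e\in E}c_e\ell_e.
\]
\end{thm}

For the second, write $R(u,v)$ for effective resistance in $G$, and let $\vol(V)=2\sum_e c_e$. The product $\vol(V)R(u,v)$ is the commute time between $u$ and $v$ of the random walk on $G$.

\begin{thm}\label{thm:pair}
For every network, every $k\ge2$ and all vertices $u,v$,
\begin{equation}\label{eq:commute}
\e\big[d_H(u,v)^2\big]\le6\vol(V)\,R(u,v).
\end{equation}
If $G$ is simple and has unit conductances, then also
\begin{equation}\label{eq:twothirds}
\e\, d_H(u,v)\le30\,n^{2/3}R(u,v)^{1/3}.
\end{equation}
\end{thm}

Let us deduce the upper bounds of Theorem~\ref{thm:main}. Those for $\sedge$ are the case $c\equiv\ell\equiv1$ of Theorem~\ref{thm:edge}. Since $R(u,v)\le d_G(u,v)$, inequality \eqref{eq:twothirds} gives $\spair\le\smax\le30n^{2/3}$. If all degrees are at most $D$, then \eqref{eq:commute} bounds the expected stretch of $u,v$ by $(6Dn/d_G(u,v))^{1/2}$, so $\smax\le\sqrt{6Dn}$. Moreover, at most $2\sqrt n$ vertices lie within distance $r=\log n/(2\log D)$ of any given vertex, and so
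\[
\spair\le\sqrt{6Dn}\left(\frac{2\sqrt n}{n-1}+\frac1{\sqrt r}\right)=O\big(\sqrt{n/\log n}\big).
\]

The lower bounds are elementary, and we prove them here. For $\sedge$ we use graphs of large girth, constructed greedily in the manner of Erd\H{o}s and Sachs \cite{ES}. Let $g=\lfloor\log(n/4)/\log D\rfloor$ and suppose that $g\ge2$. Starting from an $n$-cycle, add edges for as long as this is possible without creating a degree greater than $D$ or a cycle of length at most $g$. At the end, any two vertices of degree less than $D$ are within distance $g-1$, so there are at most $D^g\le n/4$ such vertices, and $|E|\ge3Dn/8$. An edge missing from $H$ has stretch at least $g$. The probabilities $\p{e\in T_1}$ sum to $n-1$, so by convexity
\[
\sedge\ge\frac g{|E|}\sum_{e\in E}\big(1-\p{e\in T_1}\big)^k\ge g\left(1-\frac8{3D}\right)^k.
\]
This has order $\log n$ for fixed $k$ and $D\ge3$. Taking instead $D=8k$ gives $\sedge\ge2g/3$. Since always $\sedge\ge1$, it follows that Theorem~\ref{thm:edge} is sharp up to an absolute constant for all $n$ and $k$.

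For pairs, we put an edge in parallel with many long paths; Andersen and Feige \cite{AF} used this obstruction for single trees. Suppose that $e=xy$ is an edge, and that in $G-e$ its endpoints have distance at least $L$ and effective resistance at most $5$. Then $\p{e\in T_1}=R(x,y)\le5/6$, and therefore
\begin{equation}\label{eq:lower}
\e\, d_H(x,y)\ge6^{-k}L.
\end{equation}

First let $b=\lfloor(n/2)^{1/3}\rfloor$. Take $L=b^2$ layers of $b$ vertices each, and join consecutive layers completely. Join $x$ to the first layer, $y$ to the last layer, and $x$ to $y$. The uniform unit flow through the layers has energy $2/b+(b^2-1)/b^2\le3$, so \eqref{eq:lower} applies. Attach the remaining vertices as leaves, divided evenly between $x$ and $y$. A leaf at $x$ and a leaf at $y$ are at distance $3$ in $G$, and for large $n$ at least a ninth of all pairs are of this form. Thus $\smax\ge\spair\ge6^{-k}b^2/27$, which has order $n^{2/3}$.

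For bounded degree, let $L$ be a power of two. Take two complete binary trees with $L$ leaves each, and join corresponding leaves by disjoint paths of length $L$. Join $x$ to one root, $y$ to the other, and $x$ to $y$. This gadget has at most $4L^2$ vertices. The uniform unit flow avoiding $xy$ has energy at most $2+2+1$, so \eqref{eq:lower} again applies. Now take $\lambda$ copies of the gadget, with $L$ as large as possible subject to $4\lambda L^2\le n/2$, and join $y_j$ to $x_{j+1}$ for $1\le j<\lambda$. Divide the remaining vertices evenly between two balanced binary trees, and join their roots to $x_1$ and to $y_\lambda$ respectively. The resulting graph has maximum degree $3$. With $\lambda=1$ we obtain $\smax\ge6^{-k}L$, which has order $\sqrt n$. With $\lambda=\lceil\log n\rceil$, consider a vertex in each of the two end trees. Their distance in $G$ is $O(\log n)$, while their expected distance in $H$ is at least $\sum_j\e\, d_H(x_j,y_j)\ge6^{-k}\lambda L$. For large $n$ at least a ninth of all pairs are of this form, so $\spair$ has order at least $L$, that is, at least $\sqrt{n/\log n}$.

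It remains to prove Theorems~\ref{thm:edge} and~\ref{thm:pair}. In Section~\ref{sec:exchange} an exchange argument reduces Theorem~\ref{thm:edge} to a deterministic question about detours around edges which carry a small share of every cut. We answer that question in Section~\ref{sec:detours}, using the random partitions of Calinescu, Karloff and Rabani \cite{CKR} as analysed by Mendel and Naor \cite{MN}. Section~\ref{sec:proofedge} completes the proof and gives a consequence for routing. The last two sections are independent of these. In Section~\ref{sec:search} we follow an effective resistance along a breadth-first search of $H$, and in Section~\ref{sec:proofpair} we deduce Theorem~\ref{thm:pair}.

\subsection{Notation}
Logarithms without a subscript are natural. For $A\subset V$, we write $\delta(A)$ for the set of edges, of the graph under discussion, with exactly one endpoint in $A$. If $\mu$ is a function on edges and $F$ is a set of edges, then $\mu(F)=\sum_{f\in F}\mu(f)$, and $\ind_F$ is the indicator vector of $F$. We write $\deg(x)$ for the total conductance of the edges at $x$, and $\vol(A)=\sum_{x\in A}\deg(x)$.

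We use the following standard facts, for which see \cite[Chapters 2 and 4]{LP}. Kirchhoff's formula states that an edge $e=xy$ belongs to the random spanning tree with probability $c_eR(x,y)$. Conditioning the tree to contain or to avoid an edge amounts to contracting or deleting that edge. Identifying vertices cannot increase an effective resistance (Rayleigh monotonicity). Finally, $R(x,y)$ is at most the energy of any unit flow from $x$ to $y$, and at least the reciprocal of the total conductance of any cut separating them.

\section{Average stretch via edge exchanges}\label{sec:exchange}

The left side of Theorem~\ref{thm:edge} is a weighted sum over $k$ trees and one further edge. We group its terms according to the multiset of all the edges involved, forgetting which of them was the extra one.

Consider the vectors $K\in\mathbb Z^E$ of the form $\ind_{t_1}+\dots+\ind_{t_k}+\ind_{\{e\}}$, where $t_1,\dots,t_k$ are spanning trees and $e\in E$. For such a vector, let $w(K)=\prod_fc_f^{K_f}$, and let $\Gamma_K$ be the connected spanning subgraph of $G$ formed by the edges with $K_f\ge1$. For $e\in E$, let $\mu_K(e)$ be the number of ordered $k$-tuples of spanning trees satisfying
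\[
\ind_{t_1}+\dots+\ind_{t_k}=K-\ind_{\{e\}}.
\]
Thus $\mu_K$ vanishes outside $\Gamma_K$. Put
\[
M_K=\{e\in E:K_e=1,\ \mu_K(e)>0\},\qquad Z=\sum_{t}\prod_{f\in t}c_f,
\]
the sum being over the spanning trees of $G$.

\begin{lem}\label{lem:group}
For every $e\in E$ we have $Z^kc_e=\sum_Kw(K)\mu_K(e)$, and
\[
Z^kc_e\,\e\, d^\ell_H(e)\le Z^kc_e\ell_e+\sum_{K:\,e\in M_K}w(K)\mu_K(e)\,d^\ell_{\Gamma_K-e}(e).
\]
\end{lem}

\begin{proof}
A tuple counted by $\mu_K(e)$ has probability $w(K)/(Z^kc_e)$ of being equal to $(T_1,\dots,T_k)$. For fixed $e$, every tuple is counted for exactly one $K$, which gives the identity. If $K_e\ge2$, the union of the tuple contains $e$, so the endpoints of $e$ are at distance at most $\ell_e$ in it. If $K_e=1$, the union is exactly $\Gamma_K-e$. The inequality follows.
\end{proof}

Given a connected graph $\Gamma$ with edge weights $\mu\ge0$, call an edge $e$ \emph{$k$-light} if $\mu(e)>0$ and
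\begin{equation}\label{eq:light}
k\,\mu(e)\le\mu\big(\delta(A)\setminus\{e\}\big)\qquad\text{whenever }e\in\delta(A).
\end{equation}
In particular, a $k$-light edge is not a bridge. The next lemma is where we gain from having several trees.

\begin{lem}\label{lem:exchange}
Every edge of $M_K$ is $k$-light in $\Gamma_K$ for the weights $\mu_K$.
\end{lem}

\begin{proof}
Fix $e\in M_K$ and a set $A$ with $e\in\delta(A)$. Take a tuple $(t_1,\dots,t_k)$ counted by $\mu_K(e)$ and an index $j\le k$. None of the trees contains $e$. The path in $t_j$ between the endpoints of $e$ uses some edge $f\in\delta(A)\setminus\{e\}$; choose one. Replacing $t_j$ by the spanning tree $t_j-f+e$ produces a tuple counted by $\mu_K(f)$.

From $f$ and the new tuple we can recover $j$, as the index of the only tree containing $e$, and then we can recover $t_j$. We have therefore injected a set of size $k\mu_K(e)$ into a set of size $\mu_K(\delta(A)\setminus\{e\})$.
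\end{proof}

\section{Bounding the lengths of detours}\label{sec:detours}

Throughout this section, $\Gamma$ is a fixed connected graph on $n$ vertices with weights $\mu\ge0$ and positive lengths $\ell$. We fix $k\ge2$, write $M$ for the set of $k$-light edges, and abbreviate $d=d^\ell_\Gamma$. We shall prove that on average a light edge has a short detour.

\begin{prop}\label{prop:detours}
We have
\[
\sum_{e\in M}\mu(e)\,d^\ell_{\Gamma-e}(e)\le\left(960+1536\,\frac{\log n}{\log k}\right)\sum_{f\in E(\Gamma)}\mu(f)\ell_f.
\]
\end{prop}

This is false for $k=1$, as a cycle with unit weights and lengths shows. The plan is to cut $\Gamma$ into pieces of small diameter. An edge with no short detour must then either be cut or become a bridge. We first show that the bridges can be charged to the cut edges. For $F\subset E(\Gamma)$, let $\beta(F)$ be the set of edges of $M\setminus F$ which are bridges of $\Gamma-F$.

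\begin{lem}\label{lem:bridges}
For every $F\subset E(\Gamma)$ we have $\mu(\beta(F))\le2\mu(F)/(k-1)$.
\end{lem}

\begin{proof}
Contract each component of $\Gamma-F-\beta(F)$ to a single node. The edges of $\beta(F)$ form a forest on these nodes. Root each of its trees, and for $e\in\beta(F)$ let $A_e$ be the vertex set of the component at the end of $e$ further from the root. The sets $A_e$ are disjoint.

Apart from $e$, the cut $\delta(A_e)$ consists of the edges of $\beta(F)$ leading from $A_e$ to its children, and of edges of $F$. Sum \eqref{eq:light} over $e\in\beta(F)$, with $A=A_e$. On the right, each edge of $\beta(F)$ appears at most once and each edge of $F$ at most twice. Hence $k\mu(\beta(F))\le\mu(\beta(F))+2\mu(F)$.
\end{proof}

The pieces we use will have small diameter in the metric $d$, but they need not be connected. The following observation shows that this does no harm.

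\begin{lem}\label{lem:cycle}
Let $\cP$ be a partition of the vertices into parts of $d$-diameter at most $\Delta$. Let $F$ consist of the edges which join different parts or have length greater than $\Delta/8$. If $e\notin F$ is not a bridge of $\Gamma-F$, then $d^\ell_{\Gamma-e}(e)\le3\Delta$.
\end{lem}

\begin{proof}
Write $e=xy$, and let $P$ be a path from $x$ to $y$ in $\Gamma-F-e$. All vertices of $P$ lie in the same part as $x$. Let $\tau$ be a shortest-path tree of $\Gamma$ rooted at $x$. If $e\notin\tau$, then the path in $\tau$ from $x$ to $y$ avoids $e$ and has length at most $\Delta$.

Otherwise $P$ has an edge $ab$ such that $a$ lies in the component of $x$ in $\tau-e$, and $b$ lies in the component of $y$. Follow $\tau$ from $x$ to $a$, cross this edge, and follow $\tau$ from $b$ to $y$. This route avoids $e$ and has length at most $d(x,a)+\Delta/8+d(x,b)\le3\Delta$.
\end{proof}

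The partitions come from the following result, in which $B(x,r)$ denotes a closed ball and $\cP(x)$ the part containing $x$.

\begin{thm}[{\cite[Lemma 3.1]{MN}}]\label{thm:mn}
For every finite metric space and every $\Delta>0$, there is a random partition $\cP$ into parts of diameter at most $\Delta$ such that, for every point $x$ and every $0<t\le\Delta/8$,
\[
\p{B(x,t)\subset\cP(x)}\ge\left(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\right)^{16t/\Delta}.
\]
\end{thm}

We apply it at every scale, and let the logarithms of the volume ratios telescope as in Fakcharoenphol, Rao and Talwar \cite{FRT}.

\begin{proof}[Proof of Proposition~\ref{prop:detours}]
Choose an endpoint $x_f$ of each edge $f$. For $\Delta\in\{8^j:j\in\mathbb Z\}$, define
\[
a_f(\Delta)=\frac{16\ell_f}\Delta\log\frac{|B(x_f,\Delta)|}{|B(x_f,\Delta/8)|},\qquad b_f(\Delta)=\ind_{\{\ell_f>\Delta/8\}}.
\]
Summing over these values of $\Delta$, we have
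\begin{equation}\label{eq:scales}
\sum_\Delta\Delta\,a_f(\Delta)=16\ell_f\log n,\qquad\sum_\Delta\Delta\,b_f(\Delta)\le10\ell_f.
\end{equation}

Fix $\Delta$, and let $M_\Delta=\{e\in M:d^\ell_{\Gamma-e}(e)>3\Delta\}$. Take $\cP$ from Theorem~\ref{thm:mn}, define $F$ as in Lemma~\ref{lem:cycle}, and put $q_f=\p{f\notin F}$. If $b_f=0$, then Theorem~\ref{thm:mn} with $t=\ell_f$ gives $q_f\ge\exp(-a_f)$. In all cases, therefore,
\begin{equation}\label{eq:q}
1-q_f\le a_f+b_f,\qquad\ind_{\{q_f<k^{-1/2}\}}\le\frac{2a_f}{\log k}+b_f.
\end{equation}
By Lemma~\ref{lem:cycle} we have $M_\Delta\setminus F\subset\beta(F)$. Taking expectations in Lemma~\ref{lem:bridges} yields
\[
\sum_{e\in M_\Delta}\mu(e)q_e\le\frac2{k-1}\sum_f\mu(f)(1-q_f).
\]
Now $1\le\sqrt k\,q_e+\ind_{\{q_e<k^{-1/2}\}}$ for every $e$. Together with \eqref{eq:q} and the elementary inequality $\log k\le(k-1)/\sqrt k$, this gives
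\begin{align*}
\mu(M_\Delta)&\le\frac{2\sqrt k}{k-1}\sum_f\mu(f)(a_f+b_f)+\sum_f\mu(f)\left(\frac{2a_f}{\log k}+b_f\right)\\
&\le4\sum_f\mu(f)\left(\frac{a_f}{\log k}+b_f\right),
\end{align*}
where we also used that $1+2/\log2<4$.

Finally, every $r>0$ satisfies $r\le24\sum_{\Delta:\,3\Delta<r}\Delta$. It follows from \eqref{eq:scales} that
\[
\sum_{e\in M}\mu(e)\,d^\ell_{\Gamma-e}(e)\le24\sum_\Delta\Delta\,\mu(M_\Delta)\le96\left(\frac{16\log n}{\log k}+10\right)\sum_f\mu(f)\ell_f.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:proofedge}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Write $C=960+1536\log n/\log k$. By Lemma~\ref{lem:exchange}, we may use Proposition~\ref{prop:detours} to bound the detours around the edges of $M_K$, for each $K$. Combining this with both parts of Lemma~\ref{lem:group}, we obtain
\begin{align*}
Z^k\,\e\sum_ec_e\,d^\ell_H(e)
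&\le Z^k\sum_ec_e\ell_e+\sum_Kw(K)\sum_{e\in M_K}\mu_K(e)\,d^\ell_{\Gamma_K-e}(e)\\
&\le Z^k\sum_ec_e\ell_e+C\sum_Kw(K)\sum_f\mu_K(f)\ell_f\\
&=(1+C)\,Z^k\sum_ec_e\ell_e.\qedhere
\end{align*}
\end{proof}

Since the law of $H$ does not depend on the lengths, the duality between stretch and congestion \cite{Racke,AF} applies to it directly. Think of $c_e$ as the traffic on $e$, all of which must be rerouted through the splicer. The following corollary says that no edge need carry more than a logarithmic multiple of its own traffic, in expectation.

\begin{cor}\label{cor:routing}
Let $k\ge2$ and $\alpha=1600(1+\log n/\log k)$. One can choose random paths $(P_e)_{e\in E}$ in $H$, with $P_e$ joining the endpoints of $e$, such that
\[
\e\sum_{e\in E}c_e\ind_{\{f\in P_e\}}\le\alpha c_f\qquad\text{for every }f\in E.
\]
\end{cor}

\begin{proof}
There are finitely many deterministic rules for choosing the paths as a function of $H$. Each gives a vector $z$ of expected loads $z_f=\e\sum_ec_e\ind_{\{f\in P_e\}}$. Every point of the convex hull $\mathcal Z$ of these vectors is attained by a randomized rule.

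Suppose that $\mathcal Z$ is disjoint from $\{z:z_f\le\alpha c_f\text{ for all }f\}$. Strict separation gives a vector $\ell\ge0$ with $\sum_f\ell_fz_f>\alpha\sum_f\ell_fc_f$ throughout $\mathcal Z$. By compactness we may perturb $\ell$ to make it positive. For the rule which chooses shortest paths with respect to $\ell$, the left side equals $\e\sum_ec_ed^\ell_H(e)$. This contradicts Theorem~\ref{thm:edge}.
\end{proof}

\section{Resistance along a breadth-first search}\label{sec:search}

Adding trees can only decrease distances, so from now on $H=T_1\cup T_2$. Fix distinct vertices $u$ and $v$. Let $S_i=\{y:d_H(u,y)=i\}$, and let $I$ be the largest index for which $S_I$ is nonempty.

The Nash-Williams inequality bounds $R(u,v)$ from below by the sum of the reciprocal conductances of disjoint cuts separating $u$ from $v$. The spheres $S_i$ do not give disjoint cuts of $G$, since an edge of $G$ may jump over many of them. Nevertheless, we will show that a similar inequality holds for them in expectation. To do so, we reveal $H$ one edge at a time and track the resistance from $v$ to the explored region. The idea of following an electrical quantity while revealing a spanning tree is due to Morris \cite{Morris}; see also Lyons, Morris and Schramm \cite{LMS}. In those works the quantity is a martingale. Here the second tree produces a drift, which is strong enough to control the total variation of the process.

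The search maintains a set $U$ of \emph{discovered} vertices, initially $\{u\}$, and a set of \emph{rejected} edges, initially empty. An edge is \emph{live} if it has not been rejected and has exactly one endpoint in $U$. We write $f^+$ for the endpoint of a live edge $f$ which is outside $U$. To \emph{test} a live edge $e$ is to reveal whether $e\in T_1$ and whether $e\in T_2$. If $e\in H$, we \emph{accept} $e$ and add $e^+$ to $U$; otherwise we reject $e$.

The tests are grouped into phases $0,1,2,\dots$. Call the edges which are live at the start of a phase \emph{old}. During the phase we repeatedly test the first old edge that is still live, in some fixed order of $E$, and the phase ends when there is none. We stop when $U=V$. By induction, phase $i$ starts with $U=S_0\cup\dots\cup S_i$, all its old edges have an endpoint in $S_i$, and the vertices it discovers are exactly those of $S_{i+1}$. The last phase is thus $I-1$. No edge is tested twice.

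Let $\deg^*(y)$ be the total conductance of the edges at $y$ which have not been rejected so far. This does not change after $y$ is discovered until the end of that phase. For $0\le i<I$, put
\begin{equation}\label{eq:Y}
Y_i=\sum_{f\text{ old in phase }i}c_f+\sum_{y\in S_{i+1}}\deg^*(y)\le\vol(S_i)+\vol(S_{i+1}),
\end{equation}
where $\deg^*(y)$ is evaluated when $y$ is discovered. The goal of this section is the following inequality.

\begin{prop}\label{prop:nw}
We have $\displaystyle\e\sum_{0\le i<d_H(u,v)}\frac1{Y_i}\le3R(u,v)$.
\end{prop}

At each moment, define the \emph{current network} by deleting the rejected edges from $G$ and identifying $U$ to a single vertex. It is connected, because no edge of $H$ is ever rejected. Let $\cG$ be the inverse of its Laplacian restricted to $V\setminus U$, extended by zero when either argument lies in $U$. Thus $\cG$ is symmetric and nonnegative, and $\cG(y,\cdot)$ is the voltage when a unit current enters at $y$ and $U$ is grounded. For $y\notin U$, the number $\cG(y,y)$ is the effective resistance between $y$ and $U$, and
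\begin{equation}\label{eq:green}
\sum_{f\text{ live}}c_f\,\cG(y,f^+)=1,\qquad
\cG(y,y)\ge\frac1{\deg^*(y)},\qquad
\cG(y,y)\ge\Big(\sum_{f\text{ live}}c_f\Big)^{-1}.
\end{equation}
The first relation says that the whole current reaches $U$. The other two come from the cuts around $y$ and around $U$.

In what follows, $e$ is the edge about to be tested, $y=e^+$, and
\[
\pi=c_e\,\cG(y,y)\in(0,1].
\]
Primes denote values immediately after the test.

\begin{lem}\label{lem:reject}
Given the outcomes of all earlier tests, the probability that $e$ is rejected is at most $(1-\pi)^2$.
\end{lem}

\begin{proof}
The earlier outcomes determine which edges have been tested, and they specify the states of these edges in each of the two trees. Given this information, $T_1$ and $T_2$ are therefore still independent. The unrevealed part of $T_j$ is a random spanning tree of the network $G_j$ obtained by contracting the tested edges in $T_j$ and deleting the other tested edges.

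Every accepted edge has both endpoints in $U$, and every rejected edge is deleted in $G_j$. Hence identifying $U$ in $G_j$ gives the current network, up to loops. By Kirchhoff's formula and Rayleigh monotonicity, the conditional probability that $e\in T_j$ is at least $\pi$, for $j=1,2$.
\end{proof}

Accepting $e$ removes row and column $y$ from the restricted Laplacian. Rejecting $e$, which is possible only if $\pi<1$, subtracts $c_e$ from its diagonal entry at $y$. The Schur complement and rank-one update formulas give
\begin{equation}\label{eq:update}
\cG'(a,b)=
\begin{cases}
\cG(a,b)-c_e\,\cG(a,y)\cG(y,b)/\pi&\text{if $e$ is accepted},\\[2pt]
\cG(a,b)+c_e\,\cG(a,y)\cG(y,b)/(1-\pi)&\text{if $e$ is rejected}.
\end{cases}
\end{equation}
Write $h=\cG(v,\cdot)$ and $\rho=\cG(v,v)$. Then $\rho$ starts at $R(u,v)$ and ends at zero.

\begin{lem}\label{lem:variation}
Summing over all tests, $\e\sum|\rho'-\rho|\le3R(u,v)$.
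\end{lem}

\begin{proof}
By \eqref{eq:update}, acceptance decreases $\rho$ by $c_eh(y)^2/\pi$, and rejection increases it by $c_eh(y)^2/(1-\pi)$. Condition on the earlier tests. By Lemma~\ref{lem:reject}, the expectation of $(\rho'-\rho)_+$ is at most $(1-\pi)c_eh(y)^2$, and that of $(\rho-\rho')_+$ is at least $(2-\pi)c_eh(y)^2$. The second quantity is at least twice the first.

There are at most $|E|$ tests. Writing $\Sigma_+$ for the sum of all increases and $\Sigma_-$ for the sum of all decreases, we conclude that $\e\Sigma_-\ge2\e\Sigma_+$. But $\Sigma_--\Sigma_+=R(u,v)$, so $\e\Sigma_+\le R(u,v)$ and $\e\Sigma_-\le2R(u,v)$.
\end{proof}

We next show, deterministically, that $\rho$ must move during every phase which starts before $v$ is discovered. The reason is that the old edges carry the whole current at the start of the phase, and none of it at the end.

\begin{lem}\label{lem:phase}
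If $i<d_H(u,v)$, then the sum of $|\rho'-\rho|$ over the tests of phase $i$ is at least $1/Y_i$.
\end{lem}

\begin{proof}
During phase $i$, let $J=\sum_fc_fh(f^+)$, where the sum is over the old edges that are still live. At the start $v\notin U$, so $J=1$ by \eqref{eq:green}. At the end $J=0$.

If $e$ is rejected, then $h'\ge h$ and $|\rho'-\rho|\ge c_eh(y)^2$ by \eqref{eq:update}. Hence
\[
J-J'\le c_eh(y)\le\big(c_e\,|\rho'-\rho|\big)^{1/2}.
\]
If $e$ is accepted, then every edge $f$ which ceases to be live has $h'(f^+)=h'(y)=0$. Summing over the old edges that were live before the test, and using \eqref{eq:update} and \eqref{eq:green}, we get
\[
J-J'=\frac{h(y)}{\cG(y,y)}\sum_fc_f\,\cG(y,f^+)\le\frac{h(y)}{\cG(y,y)}
=\left(\frac{|\rho'-\rho|}{\cG(y,y)}\right)^{1/2}\le\big(\deg^*(y)\,|\rho'-\rho|\big)^{1/2}.
\]
The coefficients $c_e$ and $\deg^*(y)$ arising from the tests of the phase have sum at most $Y_i$. Adding the inequalities and applying Cauchy--Schwarz gives $1\le Y_i\sum|\rho'-\rho|$.
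\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nw}]
Sum Lemma~\ref{lem:phase} over $i<d_H(u,v)$ and apply Lemma~\ref{lem:variation}.
\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}\label{sec:proofpair}

We keep the notation of Section~\ref{sec:search}, and write $L=d_H(u,v)$. The commute time bound needs no further preparation.

\begin{proof}[Proof of \eqref{eq:commute}]
By \eqref{eq:Y} we have $\sum_iY_i\le2\vol(V)$. Cauchy--Schwarz gives
\[
L^2\le\Big(\sum_{i<L}Y_i\Big)\Big(\sum_{i<L}\frac1{Y_i}\Big)\le2\vol(V)\sum_{i<L}\frac1{Y_i}.
\]
Now take expectations and apply Proposition~\ref{prop:nw}.
\end{proof}

For dense graphs this argument is wasteful, and \eqref{eq:twothirds} rests on the following replacement for the bound on $\sum_iY_i$.

\begin{lem}\label{lem:sqrt}
If $G$ is simple and has unit conductances, then $\e\sum_{0\le i<I}\sqrt{Y_i}\le88n$.
\end{lem}

\begin{proof}[Proof of \eqref{eq:twothirds}, assuming Lemma~\ref{lem:sqrt}]
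Apply H\"older's inequality, first to the sum and then to the expectation, to get
\[
\e L=\e\sum_{i<L}Y_i^{-1/3}Y_i^{1/3}\le\Big(\e\sum_{i<L}\frac1{Y_i}\Big)^{1/3}\Big(\e\sum_{i<I}\sqrt{Y_i}\Big)^{2/3}\le\big(3R(u,v)\big)^{1/3}(88n)^{2/3}.
\]
Since $3\cdot88^2<30^3$, this proves the bound.
\end{proof}

Before proving Lemma~\ref{lem:sqrt}, we explain why it should hold. If all edges of $G$ joined equal or consecutive spheres, then simplicity would bound $\sqrt{Y_i}$ by the total size of a few nearby spheres, and these sizes sum to $O(n)$. The difficulty comes from edges which skip spheres, and all such edges get rejected. However, a test removes at most one unit from the boundary by rejection, while it discovers a vertex of degree $d$ with probability at least about $2/d$. Testing therefore tends to enlarge the boundary. This growth has to be cancelled by edges which disappear inside $U$, and those do join equal or consecutive spheres. We make this precise by following the square root of the boundary size.

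\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
Let $Q_i$ be the number of old edges in phase $i$, and let $N_i$ be the number of them that are rejected. Set $Q_I=N_I=0$. Put $s_i=|S_i|+|S_{i+1}|$, so that $\sum_{i=0}^Is_i\le2n$.

The $Q_i-N_i$ old edges which are not rejected all join $S_i$ to $S_{i+1}$. The sum $\sum_{y\in S_{i+1}}\deg^*(y)$ in \eqref{eq:Y} counts these edges once, the edges inside $S_{i+1}$ twice, and the $Q_{i+1}$ old edges of the next phase once; it counts no others. Since $G$ is simple, it follows that
\begin{equation}\label{eq:count}
Q_i-N_i\le s_i^2,\qquad Y_i-N_i\le Q_{i+1}+2|S_i||S_{i+1}|+|S_{i+1}|^2\le Q_{i+1}+s_i^2.
\end{equation}

Define a counter $X$ as follows. At the start of phase $i$, set $X=Q_i$. Subtract one at each rejection, and add $\deg^*(y)$ whenever a vertex $y$ is discovered. Throughout the phase, $X$ is at least the number of live edges and at most $Y_i$. Its final value in the phase is $Y_i-N_i$. By \eqref{eq:count}, summing over all tests in all phases,
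\begin{equation}\label{eq:telescope}
\sum\big(\sqrt{X'}-\sqrt X\big)=\sum_{i<I}\big(\sqrt{Y_i-N_i}-\sqrt{Q_i}\big)\le\sum_{i<I}\big(\sqrt{Q_{i+1}}+s_i-\sqrt{Q_i}\big)\le2n.
\end{equation}

We claim that at each test, given the earlier outcomes,
\begin{equation}\label{eq:drift}
\e\big[\sqrt{X'}-\sqrt X\,\big|\,\text{earlier tests}\big]\ge\frac1{10\sqrt X}.
\end{equation}
Let $a=\min(\deg^*(y),X)$, a positive integer. By \eqref{eq:green} we have $\pi\ge1/a$, so by Lemma~\ref{lem:reject} the probability of rejection is at most $(1-1/a)^2$. Acceptance increases $\sqrt X$ by at least
\[
\sqrt{X+a}-\sqrt X\ge\frac{(\sqrt2-1)\,a}{\sqrt X}.
\]
If $a=1$, acceptance is certain and \eqref{eq:drift} follows. If $a\ge2$, the expected gain from acceptance is at least
\[
\left(2-\frac1a\right)\frac{\sqrt2-1}{\sqrt X}\ge\frac3{5\sqrt X}.
\]
Writing $z=\sqrt{1-1/a}$ and using $X\ge a$, the expected loss from rejection is at most
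\[
\frac{z^4}{\sqrt X+\sqrt{X-1}}\le\frac{z^4}{(1+z)\sqrt X}\le\frac1{2\sqrt X}.
\]
This proves \eqref{eq:drift}.

Phase $i$ contains at least $N_i$ tests, each with $X\le Y_i$. Thus \eqref{eq:telescope} and \eqref{eq:drift} imply
\begin{equation}\label{eq:rejected}
\e\sum_{i<I}\frac{N_i}{\sqrt{Y_i}}\le20n.
\end{equation}
On the other hand, \eqref{eq:count} gives $Y_i\le N_i+N_{i+1}+s_i^2+s_{i+1}^2$. Since $\sqrt{N_i}\le N_i/\sqrt{Y_i}+\sqrt{Y_i}/4$, we obtain
\[
\sum_{i<I}\sqrt{Y_i}\le2\sum_{i<I}\sqrt{N_i}+4n\le2\sum_{i<I}\frac{N_i}{\sqrt{Y_i}}+\frac12\sum_{i<I}\sqrt{Y_i}+4n.
\]
Rearranging and using \eqref{eq:rejected}, we conclude that $\e\sum_{i<I}\sqrt{Y_i}\le80n+8n$.
\end{proof}

\end{document}
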